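# The cost of Jarzynski-like equalities for the out-of-time-ordered correlator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yunger Halpern's Jarzynski-like equality casts the out-of-time-ordered correlator (OTOC) as a moment of a complex distribution. It suggests measuring the OTOC without reversing time but does not say how many evolutions are needed. I give an equality of the same form with a true probability distribution. It yields the OTOC of a $d$-dimensional system from $O(d)$ forward evolutions. I prove this cost optimal among all protocols whose trials contain at most $\sqrt d$ evolutions each, even if the trials are entangled and measured jointly. Feedback between trials lowers the cost. For protocols that read out only the perturbing operator, the optimal infinite-temperature cost is $\Theta(d/\sqrt{\log d})$. Completely unrestricted forward protocols need $\Omega(d^{2/3})$ evolutions. All three lower bounds pass the scale $\sqrt d$ at which earlier arguments stop.

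---

Scrambling is commonly quantified by the correlator
$$F(t)=\mathrm{Tr}\big[\rho\,\mathcal W^\dagger(t)V^\dagger\,\mathcal W(t)V\big],\qquad \mathcal W(t)=U^\dagger\mathcal WU .$$
An experimenter who can implement both $U$ and $U^\dagger$ can estimate $F(t)$ with a number of evolutions independent of the system's size. Many platforms offer only $U$.

Fluctuation relations suggest a remedy. Jarzynski's equality [1] extracts a hard-to-reach quantity from the statistics of accessible trials. Yunger Halpern [2] proved an analog,
$$F(t)=\frac{\partial^2}{\partial\beta\,\partial\beta'}\Big\langle e^{-(\beta W+\beta'W')}\Big\rangle\Big|_{\beta,\beta'=0}.\tag{1}$$
Her average is over a complex distribution, later developed into a quasiprobability [3]. The distribution can be reconstructed from interference trials that never reverse time. Campisi and Goold [4] obtained true probabilities with a protocol that includes a reversal. Other schemes avoid reversal through randomized measurements [5] or special states and responses [6,7].

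The usefulness of such an equality depends on how quickly its average converges, and the best possible rate has been unknown. Synthesizing $U^\dagger$ takes $\Omega(d^2)$ uses of $U$ [8], whereas randomized measurements need only of order $d$. Cotler, Schuster, and Mohseni [9] showed that measuring an OTOC can require $\Omega(d^{1/4})$ forward evolutions if ancillas are forbidden. Time reversal remains advantageous against experimenters with quantum memory [10]. The standard tool in that setting, path recording [11], incurs an error $O(n^2/d)$ after $n$ evolutions. Its bounds therefore stop at $\sqrt d$, as do recent bounds for related tasks [12,13].

I determine the cost, at fixed accuracy, for two broad classes of protocols, and narrow it for the rest:

| Protocols | State | Number of evolutions |
|---|---|---|
| Trials of length at most $\sqrt d$, any readout | any $\rho$ | $\Theta(d)$ |
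| Readout of $\mathcal W$, any feedback | $\mathbb 1/d$ | $\Theta(d/\sqrt{\log d})$ |
| Unrestricted | $\mathbb 1/d$ | $\Omega(d^{2/3})$ and $O(d/\sqrt{\log d})$ |

To my knowledge, the three lower bounds and the sublinear protocol are new. The gap in the last row remains open. The set-up and the protocols come first, followed by the theorems.

## I. Set-up

The system $S$ has dimensionality $d$. The state $\rho$ and the unitaries $\mathcal W$ and $V$ are known. The evolution $U$ is an unknown unitary, available only as a whole step, such as a Floquet period.

A protocol's *cost* $n$ is the greatest number of times it applies $U$. Other operations are free. A protocol *measures $F$ to accuracy $\epsilon$* if, for every $U$, its output lies within $\epsilon$ of $F:=F(t)$ with probability at least $2/3$.

In the *Pauli setting*, $S$ consists of at least two qubits, and $\mathcal W$ and $V$ are nonidentity Pauli operators. Each has two eigenspaces of dimensionality $m:=d/2$. The projectors onto those of $V$ are $P_\pm$.

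The operator norm is $\|\cdot\|$, and the Hilbert–Schmidt norm is $\|\cdot\|_2$. The letters $c$ and $C$ denote positive universal constants, which may change between occurrences.

I use concentration of the Haar measure [14, Theorem 5.17]. Let $\varphi$ be a real function on $\mathrm U(a)$ or $\mathrm U(a)\times\mathrm U(a)$, with $a\ge3$, that is $\lambda$-Lipschitz in $\|\cdot\|_2$. Then
$$\Pr\big(|\varphi-\mathbb E\varphi|>u\big)\le2e^{-cau^2/\lambda^2}.\tag{2}$$

Here is a consequence. Let $B$ be Haar-random in $\mathrm U(d)$ or in $\mathrm U(m)\times\mathrm U(m)$. Let $X$ be Hermitian, with $\|X\|\le1$ and $\mathbb E\,B^\dagger XB=0$. Every isometry $\iota:\mathbb C^b\to\mathbb C^d$ satisfies
$$\Pr\big(\|\iota^\dagger B^\dagger XB\iota\|>u\big)\le2\cdot9^{2b}e^{-cdu^2}.\tag{3}$$
Indeed, the norm is at most twice the greatest absolute expectation value on a $\frac14$-net of at most $9^{2b}$ unit vectors. Each expectation value is 2-Lipschitz in $B$.

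## II. Definitions

### II.A. Two classes of protocols

A protocol has *trials of length $r$* if it has the following form:

1. Prepare any joint state of several registers, one per trial.
2. In each trial, alternate at most $r$ uses of $U$ or controlled-$U$ with arbitrary operations on that trial's register.
3. Measure all the registers jointly.

Registers may be arbitrarily large. The interference trials of [2] and the randomized measurements of [5] have $r=1$. A single trial with $r=n$ is the most general forward protocol.

A *two-point protocol* follows each use of $U$ by measuring $\mathcal W$ and discarding that copy of $S$. The uses are uncontrolled. Nothing else is restricted: each input may be entangled with a quantum memory and may depend on all earlier outcomes. This class extends the two-point measurement scheme of fluctuation relations to arbitrary feedback.

### II.B. Random variables $W$ and $W'$

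Given unit vectors $|a\rangle$ and $|b\rangle$, an *$(a,b)$ trial* proceeds as follows:

1. Prepare a qubit and $S$ in $(|0\rangle|a\rangle+|1\rangle|b\rangle)/\sqrt2$.
2. Measure the qubit with the POVM $\{\frac12|\eta\rangle\langle\eta|\}$, wherein $|\eta\rangle=(|0\rangle+\eta|1\rangle)/\sqrt2$ and $\eta\in\{\pm1,\pm i\}$.
3. Evolve $S$ under $U$, and measure the eigenvalue $w$ of $\mathcal W$.
4. Record $2\eta w$.

Draw an eigenvector $\psi$ of $\rho$, with probability equal to its eigenvalue. Draw a Haar-random unit vector $\phi$. Define $W$ as $\sqrt d$ times the complex conjugate of the mean record of $d$ trials of type $(\phi,\psi)$. Define $W'$ as $\sqrt d$ times the mean record of $d$ trials of type $(V\phi,V\psi)$.

The pair $(W,W')$ is an experimental outcome, so it obeys an ordinary probability distribution. The use of random states to correlate two experiments comes from Vermersch *et al.* [5].

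### II.C. The halving protocol

Consider the Pauli setting with $\rho=\mathbb 1/d$. The operator
$$\Delta:=\tfrac12\big[\mathcal W(t)+V\mathcal W(t)V\big]$$
satisfies
$$\|\Delta\|\le1,\qquad\mathrm{Tr}\,\Delta=0,\qquad f:=\frac{\mathrm{Tr}\,\Delta^2}{d}=\frac{1+F}2 .$$
A *run* applies $V$ with probability $\frac12$, applies $U$, and measures $\mathcal W$. It implements the POVM $\{(\mathbb 1\pm\Delta)/2\}$.

Set
$$L=\Big\lfloor\frac{\log_2d}{16}\Big\rfloor,\qquad a_l=2^{4L-l},\qquad N=\Big\lceil\frac{10\,d}{\gamma\epsilon L^{3/2}}\Big\rceil,\qquad h=\frac{\sqrt N}d .$$
The universal constant $\gamma$ is fixed in Appendix B. Draw a Haar-random projector $\Pi_0$ of rank $a_0$. For $l=0,\dots,L-1$, perform the following stage:

1. Perform $3N$ runs. In each, the range of $\Pi_l$ begins maximally entangled with an $a_l$-dimensional memory. Keep the memories from the first $N$ runs that yield $+1$. Abort if there are fewer.
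2. Measure these memories jointly, as in Lemma 3 (Appendix B). Transpose the result to obtain a density operator $\sigma$ on the range of $\Pi_l$.
3. Set $M=\Pi_l/2+\gamma\sqrt N(\sigma-\Pi_l/a_l)$. If $0\le M\le\Pi_l$ fails, reset $M$ to $\Pi_l/2$.
4. Draw a projector $\Pi_{l+1}\le\Pi_l$ of rank $a_l/2$ whose mean is $M$.

Step 4 is possible because the spectrum of $M$ lies in $[0,1]^{a_l}$ and sums to $a_l/2$. It is therefore a mixture of 0/1 vectors with $a_l/2$ ones. Fix one such mixture for each ordered spectrum, and use it in a uniformly random eigenbasis of $M$.

Finally, perform $NL$ runs on $\Pi_L/a_L$. If their mean outcome is $\hat x$, output
$$\hat F=\frac{\hat x}{\gamma Lh}-1 .$$

The protocol resembles sequential halving for multi-armed bandits [15], with subspaces in place of sets of arms. The intuition is as follows. Each stage raises the input's bias by about $2\gamma f\sqrt N/d$, whatever the rank. The $L$ gains add, giving a bias of order $L\sqrt N/d$. One stage with the same total number of runs would give only $\sqrt{LN}/d$.

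## III. Results

### III.A. An equality with true probabilities

**Theorem 1.** *For every $\rho$ and all unitaries $U$, $\mathcal W$, and $V$, the variables of Sec. II.B obey Eq. (1), and $\langle|WW'|^2\rangle\le26$. Hence trials of length 1 measure $F$ to accuracy $\epsilon\le1$ at cost $O(d/\epsilon^2)$.*

*Proof.* The record of an $(a,b)$ trial has modulus 2. Its mean is
$$\sum_\eta\frac{2\eta}8\big(\langle a|+\eta\langle b|\big)\mathcal W(t)\big(|a\rangle+\eta^*|b\rangle\big)=\langle a|\mathcal W(t)|b\rangle .$$
Given $\psi$ and $\phi$, the variables $W$ and $W'$ are independent, with variances at most 4. Their means are
$$z=\sqrt d\,\langle\psi|\mathcal W^\dagger(t)|\phi\rangle,\qquad z'=\sqrt d\,\langle\phi|V^\dagger\mathcal W(t)V|\psi\rangle .$$
Since $\mathbb E|\phi\rangle\langle\phi|=\mathbb 1/d$, we have $\langle WW'\rangle=F$. The variables are bounded, so this statement is Eq. (1).

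Both $z$ and $z'$ have second absolute moment 1 and fourth absolute moment at most 2. Therefore
$$\langle|WW'|^2\rangle\le\mathbb E\big[(|z|^2+4)(|z'|^2+4)\big]\le26 .$$
By Chebyshev's inequality, $\lceil78/\epsilon^2\rceil$ samples suffice. Each costs $2d$. ∎

### III.B. Limits on forward protocols

**Theorem 2.** *In the Pauli setting, there are two ensembles $\mu_\pm$ of unitaries on which $F=\pm1$ for every $\rho$, with the following property. Let a protocol of cost $n\le cd$ output a bit. Its probabilities of outputting 1 under $\mu_+$ and $\mu_-$ differ by at most $2\Gamma/d+Ce^{-cd}$, wherein*

*(a) $\Gamma=16\sqrt{n^2+nr^2}$ for trials of length $r$;*

*(b) $\Gamma=87\,n\sqrt{\ln4n}$ for two-point protocols.*

*Hence measuring $F$ to any accuracy $\epsilon<1$ costs $\Omega(\min\{d,d^2/r^2\})$ with trials of length $r$. It costs $\Omega(d/\sqrt{\log d})$ with a two-point protocol and $\Omega(d^{2/3})$ with any forward protocol.*

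The proof deforms the measurement of $\mathcal W(t)$ into a fair coin toss. It rests on two lemmas. The first replaces a random unitary with a map into a much smaller space. Its proof, in Appendix A, uses the Schur–Weyl structure that also underlies exact simulators of Haar-random unitaries [16].

**Lemma 1.** *Let $n\le m$, and let $K$ be an $n\times m$ matrix of commuting variables. The polynomials of degree at most $n$ in $K$ carry a positive-semidefinite inner product, with $\|1\|=1$, such that:*

*(i) The map $\varphi\mapsto K\varphi$ preserves inner products of $\mathbb C^m$-valued polynomials of degree less than $n$.*

*(ii) Let $J:\mathbb C^n\to\mathbb C^m$ be a Haar-random isometry, and let $B\in\mathrm U(m)$ be Haar-random. All polynomials $p,p'$ of degree at most $n$ satisfy $\mathbb E_J\langle p(JK),p'(JK)\rangle=\mathbb E_B\,p(B)^*p'(B)$.*

Null vectors are quotiented out throughout.

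*Proof of Theorem 2.*

**The ensembles.** Choose a basis in which $V=\sigma_z\otimes\mathbb 1$. Let $X_0=\mathbb 1_2\otimes\sigma_z\otimes\mathbb 1$ for $\mu_+$, and let $X_0=\sigma_x\otimes\mathbb 1$ for $\mu_-$. In both cases, $\mathrm{Tr}(P_\pm X_0)=0$. Fix a unitary $U_0$ with $U_0^\dagger\mathcal WU_0=X_0$, and draw
$$U=AU_0B .$$
Here $A=A_+\oplus A_-$ acts on the eigenspaces of $\mathcal W$, and $B=B_+\oplus B_-$ acts on those of $V$. The four blocks are independent and Haar-random. The operator $X:=\mathcal W(t)=B^\dagger X_0B$ commutes with $V$ under $\mu_+$ and anticommutes under $\mu_-$. Thus $F=\pm1$.

**Extension to unsharp measurements.** Purify the protocol, deferring its measurements. The final amplitudes are polynomials of degree at most $n$ in the entries of $U$. No complex conjugates appear, because time is never reversed. Let $\Lambda$ project onto the output 1.

Let $\iota:\mathbb C^{2n}\to\mathbb C^d$ embed $n$ dimensions into each eigenspace of $V$. Let $K=K_+\oplus K_-$ consist of two independent copies of the matrix in Lemma 1. By (ii), replacing $B$ with $B\iota K$ preserves the average probability of outputting 1.

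Define
$$Y=\iota^\dagger X\iota,\qquad E_w=\tfrac12(\mathbb 1+wY),\qquad w=\pm1 .$$
Since $2n\le m$, the block of $U_0B\iota$ that maps into the eigenspace $\mathcal W=w$ equals an isometry times $E_w^{1/2}$. Multiplication by $A_w$ turns that isometry into a Haar-random isometry $J_w:\mathbb C^{2n}\to\mathbb C^m$. Each use of $U$ has become the map
$$\mathcal M_Y:\ \varphi\mapsto\bigoplus_wJ_wE_w^{1/2}K\varphi .\tag{4}$$

Regard $\varphi$ as a vector-valued polynomial in $J_\pm$ and $K_\pm$, with the Haar inner product in $J_\pm$. By (i), $\mathcal M_Y$ is an isometry for *every* Hermitian $Y$ with $\|Y\|\le1$. Running the protocol with $\mathcal M_Y$ yields a unit vector $\Psi_Y$ and a probability
$$q(Y):=\langle\Psi_Y|\Lambda|\Psi_Y\rangle\in[0,1].$$
The function $q$ is the same for both ensembles. The true probability of outputting 1 is $\mathbb E_B\,q(Y)$.

Let $\partial_G$ denote the derivative in the direction $G$. The following lemma is proved after the theorem.

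**Lemma 2.** *The function $q$ is a polynomial of degree at most $n$. Suppose that $\|Y\|\le\frac12$ and that Hermitian matrices $G_\alpha$ satisfy $\|\sum_\alpha G_\alpha\otimes G_\alpha\|\le4$. Then $|\sum_\alpha\partial^2_{G_\alpha}q(Y)|\le2\Gamma$.*

**Deformation to a coin toss.** Define $g(s)=\mathbb E_B\,q(sY)$ for $0\le s\le1$. The value $g(0)=q(0)$ does not depend on the ensemble. It suffices to bound $g(1)-g(0)$.

Let $\{T_\alpha\}$ be an orthonormal basis for the Hermitian matrices that commute with $V$. This basis has $2m^2$ elements and satisfies
$$\sum_\alpha T_\alpha\otimes T_\alpha=\sum_v(P_v\otimes P_v)\,\mathrm{SWAP}.\tag{5}$$
Consequently, $\sum_\alpha T_\alpha^2=m\mathbb 1$ and $\sum_\alpha T_\alpha XT_\alpha=\sum_v\mathrm{Tr}(P_vX)P_v=0$. Hence
$$\sum_\alpha[T_\alpha,[T_\alpha,X]]=d\,X .$$

The distribution of $X$ is invariant under $X\mapsto e^{i\xi T_\alpha}Xe^{-i\xi T_\alpha}$. Make this substitution in $g(s)$, differentiate twice at $\xi=0$, and sum over $\alpha$. With $G_\alpha:=\iota^\dagger\,i[T_\alpha,X]\,\iota$, the result is
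$$0=s^2\,\mathbb E\sum_\alpha(\partial^2_{G_\alpha}q)(sY)-d\,s\,g'(s).\tag{6}$$

Expanding the commutators writes $\sum_\alpha G_\alpha\otimes G_\alpha$ as four terms. By Eq. (5), each has norm at most 1. Lemma 2 therefore applies whenever $\|Y\|\le\frac12$. By Eq. (3), this condition fails with probability at most $Ce^{-cd}$, provided that $n/d$ is below a small constant.

On the exceptional event, a crude bound suffices. Markov's inequality says that a polynomial $p$ of degree at most $n$ obeys $|p'|\le2n^2\sup|p|$ on $[0,1]$. Apply it along the segments from a point of the unit ball to $\pm G/\|G\|$. This gives $|\partial_Gq|\le2n^2\|G\|$ on the ball. A second application gives $|\partial^2_Gq|\le4n^4\|G\|^2$. The sum in Eq. (6) is thus always at most $32n^4m^2$ in modulus.

Integrating Eq. (6) gives $|g(1)-g(0)|\le\Gamma/d+Ce^{-cd}$ for each ensemble. The stated bound follows.

A protocol with accuracy $\epsilon<1$ can output the sign of its estimate's real part. The two probabilities then differ by at least $\frac13$. For large $d$, either $n>cd$ or $\Gamma\ge d/8$. The three lower bounds follow, the last by setting $r=n$. ∎

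*Proof of Lemma 2.*

**Insertions.** For a pair of matrices $b=(b_+,b_-)$, let $R(b)$ act on polynomials by the substitution $J_w\mapsto J_wb_w$. If the $b_w$ are unitary, so is $R(b)$. The identity $R(b)^\dagger=R(b^\dagger)$ thus holds for unitaries and, by polynomial continuation, for all $b$.

For a direction $G$, set
$$Z_w=w\,(\mathbb 1+wY)^{-1/2}\,G\,(\mathbb 1+wY)^{-1/2}.$$
Shifting $Y$ to $Y+\xi G$ changes $E_w$ to $E_w^{1/2}(\mathbb 1+\xi Z_w)E_w^{1/2}$. The square root of this matrix equals $(\mathbb 1+\xi Z_w)^{1/2}E_w^{1/2}$, up to a unitary on the left that $J_w$ absorbs. Therefore
$$q(Y+\xi G)=\langle\Psi_Y|\Lambda\,R(\mathbb 1+\xi Z)|\Psi_Y\rangle .\tag{7}$$
Setting $Y=0$ shows that $q$ is a polynomial of degree at most $n$.

The substitution $R(\mathbb 1+\xi Z)$ inserts $\mathbb 1+\xi Z_w$ between $J_w$ and $E_w^{1/2}$ at each use of Eq. (4). Let $Z^\alpha$ correspond to $G_\alpha$. Let $\Psi_{jk}$ be the final vector with $Z^\alpha$ inserted at uses $j$ and $k$, summed over $\alpha$. In a controlled use, an insertion annihilates the branch in which the control is off. Equation (7) gives
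$$\Big|\sum_\alpha\partial^2_{G_\alpha}q(Y)\Big|\le2\|\Xi\|,\qquad\Xi:=\sum_{j<k}\Psi_{jk}.$$

We must show that $\|\Xi\|\le\Gamma$. Two facts are available:
$$\sum_wE_w^{1/2}Z^\alpha_wE_w^{1/2}=\sum_w\frac w2\,G_\alpha=0,\tag{8}$$
$$\Big\|\sum_\alpha Z_w^\alpha\otimes Z_{w'}^\alpha\Big\|\le16 .\tag{9}$$
The second follows from $\|(\mathbb 1+wY)^{-1/2}\|\le\sqrt2$.

**Case (a).** Operations in different trials commute, since they act on different registers and multiply by commuting variables. We may therefore run the trials in any order.

Let $\Phi_k$ be the sum of the $\Psi_{jk}$ over the uses $j$ that precede $k$ in the same trial. Then $\Xi$ is the sum of the $\Phi_k$ and of those $\Psi_{jk}$ whose uses lie in different trials.

These vectors are mutually orthogonal. For any two of them, some trial contains a use $k$ at which one vector has its last insertion in that trial, while the other has no insertion at or after $k$. Run that trial last. The isometries after $k$ cancel from the inner product, and use $k$ contributes the vanishing operator (8).

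Suppose that $j$ and $k$ lie in different trials. Advance both trials to the points of insertion. There, the insertion is a direct sum of the operators in Eq. (9). All the other operations are isometries, so $\|\Psi_{jk}\|\le16$.

To bound $\Phi_k$, run its trial first. The state $\varphi$ just before use $k$ has degree less than $r$ in $J_\pm$. Summing the earlier insertions of $Z^\alpha$ gives $\ell_\alpha\varphi$, wherein $\ell_\alpha=\partial_\xi R(\mathbb 1+\xi Z^\alpha)|_{\xi=0}$. Hence
$$\|\Phi_k\|^2=\sum_w\Big\|\sum_\alpha(Z^\alpha_w\otimes\ell_\alpha)\,E_w^{1/2}K\varphi\Big\|^2 .$$

Consider the homogeneous polynomials of degrees $a_\pm$ in $J_\pm$. As a unitary representation of $\mathrm U(2n)\times\mathrm U(2n)$, they embed in a direct sum of copies of $(\mathbb C^{2n})^{\otimes a_+}\otimes(\mathbb C^{2n})^{\otimes a_-}$. There, $\ell_\alpha$ is a sum of one $Z^\alpha_\pm$ per tensor factor. Thus $\sum_\alpha Z_w^\alpha\otimes\ell_\alpha$ is a sum of $a_++a_-<r$ operators of the form (9), and $\|\Phi_k\|\le16r$.

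Orthogonality now gives $\|\Xi\|^2\le256(n^2+nr^2)$.

**Case (b).** The isometries $J_w$ now act on discarded systems and can be deleted. Use $k$ becomes
$$\mathcal N:\ \varphi\mapsto\sum_w|w\rangle_{\rm lab}\otimes|w\rangle\otimes E_w^{1/2}K\varphi .$$
The second copy of $w$ and the $\mathbb C^{2n}$ output form a register $\mathcal E_k$, of dimensionality $D=4n$, which the protocol never touches again.

Let $\Psi$ be the final state, and put $Z^\alpha=\sum_w|w\rangle\langle w|\otimes Z_w^\alpha$. Equation (7) holds with $R(\mathbb 1+\xi Z)$ replaced by one factor $\mathbb 1+\xi Z$ on each $\mathcal E_k$. We may therefore take
$$\Xi=\sum_k\Phi_k,\qquad\Phi_k=\sum_{j<k}\Omega_{jk}\Psi .$$
Here $\Omega_{jk}$ is the Hermitian operator $\Omega=\sum_\alpha Z^\alpha\otimes Z^\alpha$ acting on $\mathcal E_j\mathcal E_k$. By Eq. (9), $\|\Omega\|\le16$. Equation (8) reads $\mathcal N^\dagger Z^\alpha\mathcal N=0$, so the $\Phi_k$ are orthogonal.

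To bound $\|\Phi_k\|$, I adapt the complex-interpolation idea that Sutter, Berta, and Tomamichel used for trace inequalities [17]. Define the entire function
$$v(z)=e^{z\Omega_{k-1,k}}\cdots e^{z\Omega_{1k}}\Psi .$$
It satisfies $v'(0)=\Phi_k$, and $\|v(z)\|=1$ on the imaginary axis.

Let $x=\mathrm{Re}\,z$. By convexity, $e^{2x\Omega}\le\cosh(32x)+\frac1{16}\sinh(32x)\,\Omega$. Let $\Omega$ act on the register created by $\mathcal N$ and on any spectator register. Then $\mathcal N^\dagger\Omega\,\mathcal N=0$, so
$$\mathcal N^\dagger e^{2x\Omega}\mathcal N\le e^{512x^2}\,\mathbb 1 .\tag{10}$$

The register $\mathcal E_k$ is not a spectator, because its state depends on the earlier outcomes. However, every state $\omega$ of $\mathcal E_1\cdots\mathcal E_k$ obeys
$$\omega\le D\,(\mathrm{Tr}_{\mathcal E_k}\omega)\otimes\mathbb 1,$$
as averaging over the $D^2$ Weyl operators on $\mathcal E_k$ shows. At the price of a factor $D^2$ in $\|v(z)\|^2$, we may therefore replace $\mathcal E_k$ with a maximally mixed spectator present from the start.

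Each $e^{z\Omega_{jk}}$ can then be applied directly after use $j$. Iterating Eq. (10), from the last use to the first, gives
$$\|v(z)\|\le D\,e^{256nx^2}.$$

Set $\theta=\sqrt{\ln D/(256n)}$, so that $\|v\|\le D^2$ on the lines $x=\pm\theta$. The function $v$ is bounded between these lines. Hadamard's three-lines theorem, applied on each side of the imaginary axis, gives $\|v(z)\|\le D^{2|x|/\theta}$ for $|x|\le\theta$.

In particular, $\|v\|\le e$ on the circle $|z|=\theta/(2\ln D)$. Cauchy's estimate yields
$$\|\Phi_k\|\le\frac{2e\ln D}\theta=32e\sqrt{n\ln D}.$$
By orthogonality, $\|\Xi\|\le87\,n\sqrt{\ln4n}$. ∎

Theorems 1 and 2(a) fix the cost of any equality evaluated on trials of length $r\le\sqrt d$. No choice of quasiprobability, initial entanglement, or final measurement improves on Theorem 1 by more than a constant factor.

### III.C. Feedback attains the two-point limit

The logarithm in Theorem 2(b) arose from the dependence of $\mathcal E_k$ on earlier outcomes. That dependence can be exploited.

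**Theorem 3.** *Consider the Pauli setting with $\rho=\mathbb 1/d$. Fix $\epsilon\in(0,1)$. For all sufficiently large $d$, the halving protocol measures $F$ to accuracy $\epsilon$ at cost*
$$4NL=O\!\left(\frac d{\epsilon\sqrt{\log d}}\right).$$

The proof appears in Appendix B. The halving protocol is a two-point protocol, so its dependence on $d$ is optimal in that class. By Theorem 2(a), it outperforms every protocol with trials of length at most $\sqrt d$.

## IV. Conclusions

A Jarzynski-like equality for the OTOC can be realized with true probabilities and forward evolution. With short trials, its optimal cost is $\Theta(d)$. With readout of $\mathcal W$ and feedback, the optimal infinite-temperature cost is $\Theta(d/\sqrt{\log d})$. The lower bounds apply even to deciding whether $\mathcal W(t)$ and $V$ commute or anticommute. One echo, containing one $U$ and one $U^\dagger$, decides that question with certainty.

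The results concern a black-box $U$ and count only its uses. They do not constrain an experimenter who learns a local Hamiltonian from short-time data. The advantage of halving is asymptotic, and I make no claim that it is practical at small $d$.

The cost of unrestricted forward protocols is not settled here. It lies between $d^{2/3}$ and $d/\sqrt{\log d}$. The proof of case (b) needs a separate discarded register for each evolution, which is unavailable if the experimenter keeps the outputs coherent. The optimal dependence on $\epsilon$ and the cost of higher-order OTOCs are also open.

## Appendix A. Proof of Lemma 1

Let $a\le b$, and let $\sigma$ be an operator on an $a$-fold tensor power. The permutation operators $\pi$ on $(\mathbb C^b)^{\otimes a}$ are linearly independent. Hence exactly one linear combination $\mathcal T_b(\sigma)$ of them satisfies
$$\mathrm{Tr}[\pi\,\mathcal T_b(\sigma)]=\mathrm{Tr}[\pi\sigma]\quad\text{for all }\pi\in S_a .$$

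The map $\mathcal T_b$ is a quantum channel. In the Schur–Weyl decomposition, it measures the Young diagram and keeps the symmetric-group register. It replaces the unitary-group register with the maximally mixed state of the corresponding representation of $\mathrm U(b)$. That representation exists because the diagram has at most $a\le b$ rows.

Uniqueness implies three identities:
$$\mathcal T_b(\pi\sigma\pi')=\pi\,\mathcal T_b(\sigma)\,\pi',\qquad\mathrm{Tr}_a\,\mathcal T_b(\sigma)=\mathcal T_b(\mathrm{Tr}_a\sigma),\qquad\mathcal T_m\circ\mathcal T_n=\mathcal T_m .$$
The partial trace is over the last factor, and the third identity is for $a\le n$.

Declare homogeneous polynomials of different degrees orthogonal. For monomials $K_{\mathbf{ij}}=K_{i_1j_1}\cdots K_{i_aj_a}$ of degree $a\le n$, define
$$\langle K_{\mathbf i'\mathbf j'},K_{\mathbf{ij}}\rangle=\langle\mathbf i|\,\mathcal T_n\big(|\mathbf j\rangle\langle\mathbf j'|\big)\,|\mathbf i'\rangle .$$
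By the first identity, this definition does not depend on the order of a monomial's factors. The form is positive-semidefinite because $\mathcal T_n$ is completely positive. The second identity is property (i).

For (ii), let $J$ be a Haar-random isometry into $\mathbb C^m$, possibly a unitary. The average of $J^{\otimes a}\sigma J^{\dagger\otimes a}$ is $\mathrm U(m)$-invariant, so it is a combination of permutations. It has the same traces against permutations as $\sigma$, so it equals $\mathcal T_m(\sigma)$. In degree $a$, the two sides of (ii) are thus given by $\mathcal T_m\circ\mathcal T_n$ and $\mathcal T_m$, which agree. Terms of unequal degree vanish on both sides. ∎

## Appendix B. Analysis of the halving protocol

The memories are measured by the purification method of Pelecanos, Spilecki, Tang, and Wright [18]. It uses the random purification channel [19]. For every state $\tau$ on $\mathbb C^a$, this channel maps $\tau^{\otimes N}$ to the average of $N$ identical copies of a uniformly random purification in $\mathbb C^a\otimes\mathbb C^a$.

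**Lemma 3.** *Let $4\le a^2\le N$. There is a measurement on $N$ copies of a state $\tau$ on $\mathbb C^a$ that outputs a density operator $\sigma$ with the following properties:*

*(i) $\mathbb E\,\sigma-\mathbb 1/a=\frac N{N+a^2}(\tau-\mathbb 1/a)$.*

*(ii) If $\|\tau\|\le2/a$, then $\|\sigma-\tau\|\le C_0/\sqrt N$ except with probability $Ce^{-ca}$. The constant $C_0$ is universal.*

*(iii) If $\tau=\mathbb 1/a$, the distribution of $\sigma$ is unitarily invariant.*

*Proof.* Apply the purification channel, then Hayashi's covariant measurement [20]. Given the purification $\Theta$, the outcome is a unit vector $u$ with density proportional to $|\langle u|\Theta\rangle|^{2N}$. Regard vectors as $a\times a$ matrices, so that $\Theta\Theta^\dagger=\tau$. Output $\sigma=uu^\dagger$. Property (iii) follows by symmetry.

Up to a phase,
$$u=\sqrt{1-\zeta}\,\Theta+\sqrt\zeta\,Q .$$
Here $\zeta$ has the distribution $\mathrm{Beta}(a^2-1,N+1)$, and $Q$ is an independent uniform unit vector orthogonal to $\Theta$. Hence $\mathbb E|u\rangle\langle u|=(N|\Theta\rangle\langle\Theta|+\mathbb 1)/(N+a^2)$. A partial trace gives (i).

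Represent $\zeta$ as a ratio of gamma variables. Represent $Q$ as a Gaussian matrix, projected orthogonally to $\Theta$ and normalized. Standard Gaussian tail bounds give $\zeta\le4a^2/N$ and $\|Q\|\le C/\sqrt a$, except with probability $Ce^{-ca}$. Since $\|\Theta\|^2\le2/a$,
$$\|\sigma-\tau\|\le\zeta\|\tau\|+2\sqrt\zeta\,\|\Theta\|\|Q\|+\zeta\|Q\|^2\le C\Big(\frac aN+\frac1{\sqrt N}\Big).$$
Property (ii) follows from $a\le\sqrt N$. ∎

*Proof of Theorem 3.* Set $\gamma=1/[2(C_0+\sqrt2)]$. Asymptotic statements refer to $d\to\infty$ at fixed $\epsilon$ and are uniform in $U$. For large $d$, we have $a_0^2\le\sqrt d\ll N\le d$ and $a_l\ge2^{3L}\ge d^{3/16}/8$.

Define
$$x_l=\frac{\mathrm{Tr}(\Pi_l\Delta)}{a_l},\qquad y_l=\frac{\sqrt d}{a_l}\,\|\Pi_l\Delta\Pi_l\|_2,\qquad\delta=2^{-L/2}.$$
Call $\Pi_l$ *good* if
$$|x_l|\le(l+1)\kappa h,\qquad|y_l-\sqrt f|\le(l+1)\delta,\qquad\|\Pi_l\Delta\Pi_l\|\le C\sqrt{a_0/d}.$$
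The universal constant $\kappa$ is chosen below. The third condition passes automatically to subprojectors.

A Haar-random projector $\Pi'$ of rank $b$ in $a$ dimensions satisfies, for Hermitian $O$,
$$\mathbb E\|\Pi'O\Pi'\|_2^2=\frac{b(ab-1)\,\mathrm{Tr}\,O^2+b(a-b)(\mathrm{Tr}\,O)^2}{a(a^2-1)}.\tag{B1}$$
This follows by writing $\mathbb E\,\Pi'\otimes\Pi'$ as a combination of $\mathbb 1$ and SWAP.

**The initial projector.** The variable $x_0$ has mean 0 and Lipschitz constant $2/\sqrt{a_0}$. By Eq. (2), its standard deviation is $O(1/\sqrt{da_0})=o(h)$.

By Eq. (B1), $\mathbb E\,y_0^2=f+O(1/d)$. The Lipschitz constant of $y_0$ is $2\sqrt d/a_0$, so its standard deviation is $O(1/a_0)=o(\delta)$. Equation (3) supplies the third condition. Thus $\Pi_0$ is good with probability $1-o(1)$.

**The mean gain of a stage.** Condition on a good $\Pi=\Pi_l$. Drop the subscript $l$, and mark quantities at $l+1$ with primes. Then $x=O(L/\sqrt d)$ and $y^2=f+o(1)$.

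A run yields $+1$ with probability $(1+x)/2$, so the stage aborts with probability at most $e^{-cN}$. Otherwise, the memories are independent copies of the transpose of
$$\tau=\frac{\Pi+\Pi\Delta\Pi}{a(1+x)} .$$
This state satisfies
$$\|\tau-\Pi/a\|_2^2=\frac{y^2/d-x^2/a}{(1+x)^2}\le\frac2d .\tag{B2}$$
In particular, $\|\tau\|\le2/a$ and $\|\tau-\Pi/a\|\le\sqrt{2/N}$.

By Lemma 3(ii) and the choice of $\gamma$, a reset has probability at most $Ce^{-ca}$. Resets therefore change $\mathbb E\,x'$ by at most $C\sqrt N\,e^{-ca}=o(h)$. Lemma 3(i) gives
$$\mathbb E(x'-x)=2\gamma\sqrt N\,\frac N{N+a^2}\,\frac{y^2/d-x^2/a}{1+x}+o(h)=2\gamma h\,[f+o(1)].\tag{B3}$$

**The fluctuations of a stage.** Steps 2–4 amount to a measurement of $\tau^{\otimes N}$. Let $\Pr_0$ denote probabilities when $\tau$ is replaced with $\Pi/a$. Consider an event with POVM element $0\le E\le\mathbb 1$. The Cauchy–Schwarz inequality and Eq. (B2) give
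$$\Pr(E)\le\sqrt{\mathrm{Tr}\,E}\;(\mathrm{Tr}\,\tau^2)^{N/2}=\sqrt{\Pr\nolimits_0(E)}\;(a\,\mathrm{Tr}\,\tau^2)^{N/2}\le e^{Na/d}\sqrt{\Pr\nolimits_0(E)}.\tag{B4}$$

Under $\Pr_0$, the projector $\Pi'$ is Haar-random within $\Pi$, by Lemma 3(iii). The variable $x'$ then has mean $x$ and Lipschitz constant $4y/\sqrt d$. By Eq. (2),
$$\Pr\nolimits_0\big(|x'-x|>\kappa h\big)\le2e^{-c\kappa^2Na/d}.$$
Choose $\kappa$ so that $c\kappa^2\ge4$. By Eq. (B4), the true probability is at most $2e^{-Na/d}$.

Similarly, Eq. (B1) gives $\mathbb E_0\,y'^2=y^2+O(L^2/a)$. The Lipschitz constant of $y'$ is $O(\sqrt{a_0}/a)$, so its variance is $O(a_0/a^3)$. It follows that $\mathbb E_0\,y'=y+o(\delta)$, and
$$\Pr\nolimits_0\big(|y'-y|>\delta\big)\le2e^{-c\delta^2a^3/a_0}\le2e^{-c2^La}.$$
Since $Na/d\le a$, Eq. (B4) bounds the true probability by $2e^{-a}$ for large $d$.

Say that a stage *fails* if it aborts, if $|x'-x|>\kappa h$, or if $|y'-y|>\delta$. We have shown that the failure probability is smaller than every inverse power of $d$. A stage that does not fail produces a good $\Pi'$.

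**Summing the stages.** From the first failure onward, replace each increment $x_{l+1}-x_l$ with $2\gamma hf$. Do so from the start if $\Pi_0$ is not good. With probability $1-o(1)$, no increment is replaced.

The modified increments are $O(h)$. By Eq. (B3), their conditional means are $2\gamma h[f+o(1)]$. Their deviations from these means are martingale differences, of total variance $O(Lh^2)$. By Chebyshev's inequality, with probability $1-o(1)$,
$$\frac{x_L}{\gamma Lh}=2f+o(1)=1+F+o(1).$$

Given $\Pi_L$, the average $\hat x$ has mean $x_L$ and variance at most $1/(NL)$. The conditional standard deviation of $\hat F$ is therefore at most
$$\frac1{\gamma Lh\sqrt{NL}}=\frac d{\gamma L^{3/2}N}\le\frac\epsilon{10}.$$
Hence $|\hat F-F|\le\epsilon$ with probability at least $0.96-o(1)$. The stages cost $3NL$, and the final runs cost $NL$. ∎
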